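\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}
\newtheorem{claim}[thm]{Claim}

\newcommand{\sM}{\mathcal{M}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\uhr}{{\upharpoonright}}
\DeclareMathOperator{\tip}{tip}

\begin{document}

\title{The Characterization Problem for Degrees of Categoricity}
\author{Claude}
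\date{Autonomous unpublished manuscript}

\begin{abstract}
A degree of categoricity is a least degree computing isomorphisms between all computable copies of some structure. We prove that being a degree of categoricity is a $\Pi^1_1$-complete property of $\Sigma^0_4$ sets, so these degrees have no characterization logically simpler than their definition. After one jump, the strong degrees of categoricity do have a classical description: above $\mathbf{0}'''$, their jumps are exactly the degrees of $\Pi^0_2$ singletons. This follows from the fact that every strong degree of categoricity consists of $\Pi^0_3$ singletons. We show that $\Pi^0_3$ cannot be improved to $\Pi^0_2$ by constructing a treeable degree that contains no unique path through a computable tree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to measure an oracle is by the isomorphisms between computable structures that it can find. The weakest oracles in this sense are those that are low for isomorphism \cite{fs}. The strongest are those that Calvert, Franklin, and Turetsky call high for isomorphism \cite{cft}, which find an isomorphism whenever there is one. Between these extremes are the oracles that suffice for a given class of structures, such as the structures of a fixed Scott rank \cite{frt}, or for one given structure.

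There need not be a weakest oracle for such a task. For example, the degrees that suffice for the Harrison order are exactly those that are high for isomorphism, and there is no least one \cite{cft}. When a least degree does exist, it is an exact measure of the difficulty of the structure's isomorphisms. Fokina, Kalimullin, and Miller \cite{fkm} made the following definition.

\begin{dfn}
The \emph{categoricity spectrum} of a computable structure $\sM$ is the set of degrees that compute an isomorphism from $\sM$ to each of its computable copies. A least element $\bd$ of this set is the \emph{degree of categoricity} of $\sM$. We call $\bd$ a \emph{strong} degree of categoricity if $\sM$ can be chosen to have two computable copies between which every isomorphism computes $\bd$.
\end{dfn}

A central problem since then has been to say which degrees arise. They are all hyperarithmetic \cite{cfs}. Every $\Delta^0_2$ degree is a strong degree of categoricity \cite{cn}, while some $\Sigma^0_2$ degree is not a degree of categoricity at all \cite{ac}. A recent preprint announces degrees of categoricity that are not strong \cite{nonstrong}. The work closest to ours is that of Csima and Rossegger \cite{cr}, who used a construction of Turetsky \cite{turetsky} to turn the problem into one about trees.

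\begin{dfn}
A degree is \emph{treeable} if it is the least degree of a path through some computable tree $T\subseteq\omega^{<\omega}$. A function $X\in\omega^\omega$ is a \emph{$\Pi^0_n$ singleton} if $\{X\}$ is a $\Pi^0_n$ class. A \emph{singleton degree} is the degree of a $\Pi^0_2$ singleton or, equivalently, of the unique path through a computable tree.
\end{dfn}

Csima and Rossegger proved that every strong degree of categoricity is treeable and that the converse holds above $\bz''$. This leaves open what the treeable degrees are. Their definition, like that of a degree of categoricity, asks that every solution to some problem compute the given degree. The examples in \cite{cr} are all singleton degrees, a class that has been studied since the 1960s \cite{jm,simpson,hg}, and it is natural to guess that there are no others.

We show that this guess is off by exactly one jump.

\begin{thm}\label{thm:A}
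Every treeable degree, and hence every strong degree of categoricity, consists of $\Pi^0_3$ singletons. A degree $\bc\geq\bz'''$ is the jump of a strong degree of categoricity if and only if it is a singleton degree.
\end{thm}

\begin{thm}\label{thm:B}
There is a treeable $\Sigma^0_2$ degree that is not a singleton degree. There is also a strong degree of categoricity $\bd\geq\bz''$ that is not a singleton degree. Every computable structure with degree of categoricity $\bd$ has $2^{\aleph_0}$ automorphisms.
\end{thm}

Without the jump, the problem is as hard as its definition allows, even for sets at a fixed arithmetical level.

\begin{thm}\label{thm:C}
The set of indices of $\Sigma^0_4$ sets whose degree is a degree of categoricity is $\Pi^1_1$-complete. The same holds for strong degrees of categoricity and for degrees of categoricity of rigid structures. For treeable degrees and for singleton degrees, it holds with $\Sigma^0_2$ in place of $\Sigma^0_4$.
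\end{thm}

Thus no $\Sigma^1_1$ condition picks out the degrees of categoricity among the $\Sigma^0_4$ degrees. In particular, no arithmetical condition on approximations, rates of growth, or jumps does so, even with hyperarithmetic parameters. The hardness is witnessed by degrees above $\bz''$. For such degrees $\Sigma^0_4$ cannot be replaced by $\Delta^0_4$, since every degree between $\bz''$ and $\bz'''$ is a degree of categoricity \cite{cr}.

Two earlier completeness theorems concern sets of \emph{structures}: those that are computably categorical \cite{dkllmt} and those that have a degree of categoricity \cite{cfs}. Theorem~\ref{thm:C} concerns the degrees themselves, so in the negative case we must defeat every computable structure at once. Similarly, some degrees of categoricity are already known not to come from rigid structures \cite{by,cr}. Those examples lie below $\bz'$ or between $\bz'$ and $\bz''$, so, unlike ours, they are singleton degrees.

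Section~\ref{sec:singletons} collects the facts that we need about singletons. In Section~\ref{sec:isolating}, we prove a definability property of all degrees of categoricity and deduce Theorem~\ref{thm:A}. Section~\ref{sec:construction} contains our main construction, which we apply in Section~\ref{sec:applications} to obtain Theorems~\ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:summary} describes what remains open.

\section{Singletons and least degrees}\label{sec:singletons}

All classes are lightface subsets of $\omega^\omega$ or of a finite power of it, and we identify sets with their characteristic functions. An assertion such as $\Phi^Y\in\sU$ includes the assertion that $\Phi^Y$ is total. If $\sU$ is $\Pi^0_n$ with $n\geq2$, then so is $\{Y:\Phi^Y\in\sU\}$. The isomorphisms between two computable structures form a $\Pi^0_2$ class.

The following facts are standard; see \cite{jm,cr}.

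\begin{lem}\label{lem:basic}
Let $n\geq 2$.
\begin{enumerate}
\item Every $\Pi^0_2$ class is in degree-preserving bijection with the set of paths through a computable tree.
\item The degree of $X$ is treeable if and only if $X$ belongs to a $\Pi^0_2$ class all of whose members compute $X$.
\item Being a $\Pi^0_n$ singleton is invariant under Turing equivalence.
\item $X$ is a $\Pi^0_{n+1}$ singleton if and only if $X'$ is a $\Pi^0_n$ singleton. In particular, the jump of a $\Pi^0_2$ singleton is a $\Pi^0_2$ singleton.
\item If $A$ is a $\Pi^0_2$ singleton and $A\leq_T X\leq_T A'$, then $X$ is a $\Pi^0_2$ singleton.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), pair each member of the class with its least Skolem function. This gives one direction of (2). For the other, if $\Phi^X$ is a path of least degree through $T$ and $\Phi^X\equiv_T X$, use the class $\{Y:\Phi^Y\in[T]\}$.

For (3), if $Y=\Phi^X$ and $X=\Psi^Y$, then $Y$ is the only $Z$ with $\Psi^Z\in\{X\}$ and $\Phi^{\Psi^Z}=Z$. For (4), the class $\{Y\oplus Y':Y\in\omega^\omega\}$ is $\Pi^0_2$, and the $\Pi^0_{n+1}$ properties of $Y$ are exactly the $\Pi^0_n$ properties of $Y\oplus Y'$. For (5), write $X(k)=\lim_s\Phi^A(k,s)$. Then $X\oplus A$ is the only $Y\oplus B$ such that $B=A$ and, for each $k$, we have $Y(k)=\Phi^B(k,s)$ for infinitely many $s$.
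\end{proof}

We pass between trees and structures using the next theorem.

\begin{thm}[Csima and Rossegger \cite{cr}]\label{thm:cr}
Every strong degree of categoricity is treeable. Every treeable degree $\bd\geq\bz''$ is a strong degree of categoricity, and if $\bd$ is a singleton degree, then the structure can be taken to be rigid.
\end{thm}

We will also use a consequence of the exact pair theorem \cite{spector}.

\begin{lem}\label{lem:exact}
If no finite join of $Y_0,Y_1,\dots$ computes $X$, then some oracle computes every $Y_i$ and does not compute $X$.
\end{lem}

\begin{prop}\label{prop:rigid}
Suppose that $\sM$ has degree of categoricity $\bd$. Then $\bd$ is the degree of a join of finitely many isomorphisms from $\sM$ to computable structures. If $\sM$ has fewer than $2^{\aleph_0}$ automorphisms, then $\bd$ is a singleton degree.
\end{prop}

\begin{proof}
Choose a $\bd$-computable isomorphism from $\sM$ to each computable copy. An oracle that computes all of these computes $\bd$, so by Lemma~\ref{lem:exact}, some finite join of them has degree $\bd$.

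If $\sM$ has fewer than $2^{\aleph_0}$ automorphisms, then the Polish group $\operatorname{Aut}(\sM)$ has an isolated point. Hence some finite tuple is fixed only by the identity. An isomorphism from $\sM$ to a computable structure is determined by its values on this tuple, so it is a $\Pi^0_2$ singleton. The same is then true of a finite join of such isomorphisms.
\end{proof}

\section{Isolating a degree of categoricity}\label{sec:isolating}

Csima and Rossegger use an arithmetical description of a treeable degree to show that sufficiently generic degrees are not treeable \cite{cr}. To find the optimal level of such a description, we first ask only that $X$ be distinguished from the other functions that it computes. This can be done with two quantifiers, and the argument applies to all degrees of categoricity.

\begin{thm}\label{thm:local}
If the degree of $X$ is treeable or is a degree of categoricity, then there is a $\Pi^0_2$ class whose only $X$-computable member is $X$.
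\end{thm}

\begin{proof}
Call a $\Pi^0_2$ class \emph{solvable} if it has an $X$-computable member. Under either hypothesis, there are solvable classes $\sP_0,\sP_1,\dots$ such that any oracle computing a member of each $\sP_i$ computes $X$. We do not require this sequence to be effective. Suppose that the conclusion fails.

\begin{claim}\label{claim:avoid}
For every solvable $\sV$ and every functional $\Phi$, there is a solvable $\sV^*\subseteq\sV$ such that $\Phi^Y\neq X$ for all $Y\in\sV^*$.
\end{claim}

\begin{proof}
Suppose first that $\Phi^Y=X$ for every $X$-computable $Y\in\sV$. Fix $\Psi$ with $\Psi^X\in\sV$ and consider the $\Pi^0_2$ class
\[
\{Z:\Psi^Z\in\sV\ \&\ \Phi^{\Psi^Z}=Z\}.
\]
It contains $X$. If $Z$ is an $X$-computable member, then $\Psi^Z$ is an $X$-computable member of $\sV$, and so $Z=X$. We assumed that there is no such class.

Hence there are an $X$-computable $Y\in\sV$ and a $k$ such that $\Phi^Y(k)$ does not converge to $X(k)$. For this fixed $k$ and value $X(k)$, that is a $\Pi^0_1$ condition on $Y$. Let $\sV^*$ consist of the members of $\sV$ that satisfy it.
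\end{proof}

We define solvable classes $\sV_s\subseteq(\omega^\omega)^s$ with $\sV_{s+1}\subseteq\sV_s\times\sP_s$, starting from the class $\sV_0$ that contains the empty tuple. As each $\sV_t$ is defined, we write it as an intersection $\bigcap_k G_{t,k}$ of open sets.

Let $s=\seq{j,e}$, so that $j\leq s$. By Claim~\ref{claim:avoid}, there is a solvable $\sV^*\subseteq\sV_s\times\sP_s$ all of whose members $(Y_0,\dots,Y_s)$ satisfy
\[
\Phi_e^{Y_0\oplus\dots\oplus Y_j}\neq X.
\]
Fix an $X$-computable $\overline{Y}_s\in\sV^*$. For each $t\leq s$, the first $t$ coordinates of $\overline{Y}_s$ form a member of $\sV_t$. We can therefore choose $\ell_s>s$ so large that any tuple agreeing with $\overline{Y}_s$ on all arguments below $\ell_s$ has its first $t$ coordinates in $G_{t,k}$, for all $t,k\leq s$. Let $\sV_{s+1}$ consist of the members of $\sV^*$ that agree with $\overline{Y}_s$ below $\ell_s$.

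The tuples $\overline{Y}_s$ converge coordinatewise to a sequence $Y_0,Y_1,\dots$ whose first $s+1$ terms agree with $\overline{Y}_s$ below $\ell_s$ for every $s$. Thus $(Y_0,\dots,Y_{t-1})$ lies in every $G_{t,k}$, and so in $\sV_t$. It follows that $Y_i\in\sP_i$ for all $i$ and that no finite join of the $Y_i$ computes $X$. By Lemma~\ref{lem:exact}, this contradicts the choice of the $\sP_i$.
\end{proof}

One more quantifier distinguishes $X$ from everything above it.

\begin{cor}\label{cor:pi3}
If the degree of $X$ is treeable, then $X$ is a $\Pi^0_3$ singleton.
\end{cor}

\begin{proof}
Let $\sU$ be given by Theorem~\ref{thm:local}, and let $\sP$ be a $\Pi^0_2$ class containing $X$ all of whose members compute $X$. Consider the class
\[
\bigl\{Y\in\sP:\forall e\,\bigl[\Phi_e^Y\in\sU\rightarrow\forall k\,\bigl(\Phi_e^Y(k){\downarrow}\rightarrow\Phi_e^Y(k)=Y(k)\bigr)\bigr]\bigr\}.
\]
The formula in square brackets is $\Sigma^0_2$, so the class is $\Pi^0_3$. It contains $X$ by the choice of $\sU$. If $Y$ is any member, then $\Phi_e^Y=X\in\sU$ for some $e$, and so $Y=X$.
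\end{proof}

\subsection{Jumps of strong degrees of categoricity}

For the converse direction of Theorem~\ref{thm:A}, we use Harrington's jump inversion for $\Pi^0_1$ classes.

\begin{lem}[Harrington; see {\cite[Lemma 2.2]{simpson}}]\label{lem:harrington}
For every oracle $A$ and every $\Pi^0_1(A')$ class $\sP\subseteq\omega^\omega$, there are a $\Pi^0_1(A)$ class $\sQ\subseteq\omega^\omega$ and a bijection $H:\sP\to\sQ$ such that $(H(f)\oplus A)'\equiv_T f\oplus A'$ for all $f\in\sP$.
\end{lem}

\begin{prop}\label{prop:jumps}
Let $A$ be a $\Pi^0_2$ singleton. The jumps of the treeable degrees that compute $A$ are exactly the singleton degrees that compute $A'$.
\end{prop}

\begin{proof}
The jump of a treeable degree is a singleton degree by Corollary~\ref{cor:pi3} and Lemma~\ref{lem:basic}(4). Conversely, let $f\geq_T A'$ be the unique path through a computable tree. Applying Lemma~\ref{lem:harrington} to $\{f\}$ gives a $\Pi^0_1(A)$ singleton $g$ with $(g\oplus A)'\equiv_T f$. Since $A$ is a $\Pi^0_2$ singleton, so is $g\oplus A$, and hence its degree is treeable.
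\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:cr}, strong degrees of categoricity are treeable. The first assertion is thus Corollary~\ref{cor:pi3}, and the jump of such a degree is a singleton degree by Lemma~\ref{lem:basic}(4). Conversely, by Proposition~\ref{prop:jumps} with $A=\emptyset''$, a singleton degree $\bc\geq\bz'''$ is the jump of a treeable degree $\bd\geq\bz''$. By Theorem~\ref{thm:cr}, $\bd$ is a strong degree of categoricity.
\end{proof}

Combining this with Theorem~\ref{thm:cr} once more, we see that one jump removes any need for automorphisms.

\begin{cor}\label{cor:rigidjump}
If $\bd$ is a strong degree of categoricity and $\bd'\geq\bz''$, then $\bd'$ is the degree of categoricity of a rigid structure.
\end{cor}

\section{Attaching a tree to a degree}\label{sec:construction}

We now associate a function $Z$ with each computable tree $R$. The function has low arithmetical complexity whatever $R$ may be. However, a $\Pi^0_2$ description of $Z$ can succeed only if $R$ has no path, because each path through $R$ yields another function fitting the description.

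\begin{thm}\label{thm:main}
Let $A\subseteq\omega$ be a $\Pi^0_2$ singleton. From an index for a computable tree $R\subseteq\omega^{<\omega}$, we can compute an index for a $\Sigma^0_2(A)$ set $S\geq_T A$ such that some function $Z\equiv_T S$ has the following properties.
\begin{enumerate}
\item There is a $\Pi^0_2$ class containing $Z$ in which every other member computes a path through $R$.
\item For every $r\in[R]$, every $\Pi^0_2$ class containing $Z$ has a member, different from $Z$, that is Turing equivalent to $r\oplus A$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. We build an $A$-computable tree $T$ with a distinguished path $X$, and we take $Z=X\oplus A$. Stretched copies of $R$ branch off from $X$ at infinitely many places. For each $\Pi^0_2$ class, we try to stretch all later copies so that their paths lie in the class. While we search for a suitable extension of a node, we run the rest of the construction above that node. If the search never ends, then $X$ passes through the node and misses the class.

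Making the paths through a tree satisfy the same formulas by stretching the tree is an idea of Harrington's \cite{simpson,hg}. When $R$ has a computable path and $A=\emptyset$, our theorem gives a $\Sigma^0_2$ degree that is not a degree of categoricity, as Anderson and Csima did \cite{ac}. What we need in addition is that the stretching of each copy of $R$ be computable in $A$, so that it does not change the degrees of the paths over $A$, and that no unintended paths appear.

\subsection{The construction}

We may assume that $R$ is infinite, by replacing it with $\{\seq{0}\cat\rho:\rho\in R\}\cup\omega^{\leq1}$. Fix a computable listing $\rho_0=\seq{},\rho_1,\rho_2,\dots$ of $R$ without repetitions in which each string comes after its proper initial segments.

Let $W_e$ be the $e$th $A$-c.e.\ set of strings, and let
\[
\sU_e=\{Y:Y\uhr n\in W_e\text{ for infinitely many }n\}.
\]
Every $\Pi^0_2(A)$ class has this form. Indeed, given uniformly $A$-c.e.\ open sets $G_j$, let $c(\sigma)$ be the largest $k\leq|\sigma|$ such that, for each $j<k$, an initial segment of $\sigma$ is enumerated into $G_j$ within $|\sigma|$ steps. Then $Y\in\bigcap_jG_j$ if and only if $c$ increases infinitely often along $Y$.

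A \emph{strategy} is a finite sequence of \emph{outcomes}, and an outcome is either $\infty$ or a string in $\omega^{<\omega}$. The strategies of length $e$ work for $\sU_e$. We reserve the word \emph{node} for the elements of $T$. At its $(k+1)$st visit, a strategy $\beta$ creates a node $\beta[k]$, which is its version of $\rho_k$. We call $\beta$ the \emph{owner} of this node. A strategy $\alpha$ \emph{inspects} a node if the owner of the node extends $\alpha\cat\infty$. During the construction, $\alpha$ may declare that it has \emph{passed} a node that it inspects.

Each node $\sigma$ carries a movable pointer $\tip(\sigma)$, initially equal to $\sigma$. To \emph{create $\beta[k]$ from $\sigma$}, when $n$ nodes have been created so far, we put into $T$ the string
\[
\beta[k]=\begin{cases}\tip(\sigma)\cat\seq{2n}&\text{if }k=0,\\ \tip(\sigma)\cat\seq{2n+1}&\text{if }k>0.\end{cases}
\]
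The \emph{descendants} of $\sigma$ are the nodes created from $\sigma$, the nodes created from those, and so on. We write $F(\beta)$ for the set consisting of $\beta[0]$ and its descendants; it is empty if $\beta$ is never visited.

Each stage $s$ begins with a visit to the empty strategy. When a strategy $\beta$ is visited for the first time, it creates $\beta[0]$ and ends the stage. If $\beta$ is empty, then $\beta[0]$ is the empty string. If $\beta=\alpha\cat\infty$, then $\beta[0]$ is created from $\alpha[0]$. If $\beta=\alpha\cat\sigma$ for a node $\sigma$, then $\beta[0]$ is created from $\sigma$.

When $\beta$ is visited for the $(k+1)$st time with $k>0$, it takes the following steps.
\begin{enumerate}
\item It creates $\beta[k]$ from $\beta[j]$, where $\rho_j$ is the immediate predecessor of $\rho_k$.
\item Suppose that at its previous visit it took a node $\sigma$ as its outcome. If some node $\tau$ already in $F(\beta\cat\sigma)$ belongs to $W_{|\beta|,s}$, then it moves $\tip(\sigma)$ to the oldest such $\tau$ and passes $\sigma$.
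\item If there is a node that it inspects and has not passed, it takes the oldest such node as its outcome. Otherwise, it takes the outcome $\infty$.
\end{enumerate}
We then visit the successor of $\beta$ given by this outcome. This completes the construction.

Every stage reaches a new strategy after finitely many steps and therefore ends. The last entry of a node records when it was created, so $T$ is an $A$-computable tree, uniformly in $R$.

\subsection{The verification}

The construction has the following immediate property.
\begin{itemize}
\item[($*$)] If $\alpha$ takes the outcome $\infty$ at stage $s$, then it has by then passed every node $\sigma$ that it inspects and that was created before stage $s$. For such $\sigma$, no extension of $\alpha\cat\sigma$ is visited at stage $s$ or later.
\end{itemize}
By induction along the construction, $\tip(\sigma)$ is always $\sigma$ or a descendant of $\sigma$, and every descendant of $\sigma$ properly extends $\sigma$.

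\begin{claim}\label{claim:tips}
A pointer moves only to proper extensions of its current value. The pointer $\tip(\beta[k])$ has its final value by the time $\beta$ is next visited.
\end{claim}

\begin{proof}
Suppose that $\alpha$ first takes the outcome $\sigma$ at stage $s$. The owner of $\sigma$ extends $\alpha\cat\infty$, so $\sigma$ was created at an earlier stage. Any other inspector $\alpha'$ of $\sigma$ satisfies either $\alpha'\cat\infty\subseteq\alpha$ or $\alpha\cat\infty\subseteq\alpha'$. In the first case, $\alpha'$ has already passed $\sigma$ by ($*$). In the second, $\alpha'$ is not visited again until $\alpha$ passes $\sigma$. So $\tip(\sigma)$ does not move until $\alpha$ passes $\sigma$. It then moves to a node of $F(\alpha\cat\sigma)$, and all such nodes properly extend its old value.

For the second assertion, ($*$) shows that every inspector of $\beta[k]$ has passed it by the time $\beta$ is next visited.
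\end{proof}

\begin{claim}\label{claim:families}
The following hold for every strategy $\beta$.
\begin{enumerate}
\item Every node whose owner extends $\beta$ is in $F(\beta)$.
\item The owner of a node in $F(\beta)$ either extends $\beta$, or extends $\alpha\cat\tau$ for some $\alpha$ with $\alpha\cat\infty\subseteq\beta$ and some $\tau\in F(\beta)$.
\item If $\tau\in F(\beta)$ and $\beta[0]\subseteq\tau'\subseteq\tau$, then $\tau'\in F(\beta)$.
\end{enumerate}
\end{claim}

\begin{proof}
We argue by induction on the order in which the nodes are created. For (1), any such node other than $\beta[0]$ is created from a node whose owner also extends $\beta$.

For (2), call a strategy \emph{local} if it has one of the two stated forms. Suppose that $\sigma\in F(\beta)$ has a local owner $\gamma$. A node created from $\sigma$ is owned by $\gamma$, by $\gamma\cat\infty$, or by $\delta\cat\sigma$ for some $\delta$ with $\delta\cat\infty\subseteq\gamma$. The first two are local. For the third, suppose first that $\gamma\supseteq\beta$. Then $\delta\supseteq\beta$ or $\delta\cat\infty\subseteq\beta$. Suppose instead that $\gamma\supseteq\alpha\cat\tau$ as in the statement. Since $\tau\neq\infty$, we have $\delta\supseteq\alpha\cat\tau$ or $\delta\cat\infty\subseteq\alpha\subseteq\beta$. In each case, $\delta\cat\sigma$ is local.

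For (3), a node $\tau\neq\beta[0]$ of $F(\beta)$ is created from some $\sigma\in F(\beta)$. Its immediate predecessor is the value of $\tip(\sigma)$ at that time, which is an older node of $F(\beta)$.
\end{proof}

Part (1) implies that $F(\gamma)\subseteq F(\beta)$ when $\gamma\supseteq\beta$, and that $F(\beta\cat\sigma)\subseteq F(\beta\cat\infty)$ for every node $\sigma$. We next show that an abandoned part of the construction leaves only finitely many nodes behind.

\begin{claim}\label{claim:finite}
Let $\delta$ be a strategy.
\begin{enumerate}
\item If $\delta$ passes $\sigma$, then $F(\delta\cat\sigma)$ is finite.
\item If $\delta$ takes the outcome $\sigma$ and never passes $\sigma$, then $F(\delta\cat\infty)\setminus F(\delta\cat\sigma)$ is finite.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), let $\delta$ pass $\sigma$ at stage $s$. Suppose that some node of $F(\delta\cat\sigma)$ is created at stage $s$ or later, and let $\nu$ be the first one. Its owner cannot extend $\delta\cat\sigma$. By Claim~\ref{claim:families}(2), its owner extends $\alpha\cat\tau$, where $\alpha\cat\infty\subseteq\delta$ and $\tau\in F(\delta\cat\sigma)$. The node $\tau$ is older than $\nu$, so it was created before stage $s$. As $\alpha$ takes the outcome $\infty$ at stage $s$, this contradicts ($*$).

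For (2), let $\delta$ first take the outcome $\sigma$ at stage $s$. It never takes another outcome afterwards. Suppose that $\nu$ is the first node of $F(\delta\cat\infty)\setminus F(\delta\cat\sigma)$ to be created at stage $s$ or later. Its owner cannot extend $\delta\cat\infty$, so it extends $\alpha\cat\tau$, where $\alpha\cat\infty\subseteq\delta\cat\infty$ and $\tau\in F(\delta\cat\infty)$. By Claim~\ref{claim:families}(1), $\nu\in F(\alpha\cat\tau)$. If $\alpha=\delta$, then $\tau=\sigma$, contrary to the choice of $\nu$. Hence $\alpha\cat\infty\subseteq\delta$. Also $\tau\notin F(\delta\cat\sigma)$, because $\nu$ is a descendant of $\tau$. So $\tau$ was created before stage $s$, and we again contradict ($*$).
\end{proof}

Call a strategy \emph{true} if it is visited infinitely often. If a true strategy takes the outcome $\infty$ infinitely often, then it passes every node that it inspects, and so it takes each other outcome only finitely often. If not, then it inspects only finitely many nodes, and its outcome is eventually a fixed node that it never passes. The true strategies therefore form a single chain $\beta_0\subset\beta_1\subset\cdots$ with $|\beta_n|=n$. Each $\beta_{n+1}[0]$ is a descendant of $\beta_n[0]$, so
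\[
X=\bigcup_n\beta_n[0]
\]
is a path through $T$.

Let $\beta=\beta_n$. The map $k\mapsto\beta[k]$ is total and $A$-computable. By Claim~\ref{claim:tips}, the immediate successors of $\rho_j$ in $R$ correspond to distinct immediate successors of the final value of $\tip(\beta[j])$. Thus $\rho_k\mapsto\beta[k]$ preserves both extension and incomparability. For each $r\in[R]$, we obtain a path
\[
Y_{n,r}=\bigcup\{\beta[k]:\rho_k\subset r\}
\]
through $T$ such that $Y_{n,r}\oplus A\equiv_T r\oplus A$.

Since $\beta_{n+1}[0]\in F(\beta\cat\infty)$, the path $X$ extends $(\beta\cat\infty)[0]$. By Claim~\ref{claim:tips}, this gives the following.
\begin{itemize}
\item[($**$)] The path $X$ continues the final value of $\tip(\beta_n[0])$ with an even number, while each $\beta_n[k]$ with $k>0$ continues it with an odd number.
\end{itemize}
In particular, $Y_{n,r}\neq X$.

For a node $\sigma$, let $J(\sigma)$ be the union of $\{\sigma\}$ and the sets $F(\alpha\cat\sigma)$ for the finitely many inspectors $\alpha$ of $\sigma$. All members of $J(\sigma)$ extend $\sigma$.

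\begin{claim}\label{claim:layers}
Each $J(\beta_n[k])$ is finite, and all but finitely many nodes of $F(\beta_n)\setminus F(\beta_{n+1})$ lie in $\bigcup_{k>0}J(\beta_n[k])$.
\end{claim}

\begin{proof}
Every inspector of $\beta_n[k]$ passes it, so the first assertion follows from Claim~\ref{claim:finite}(1). By considering which nodes can be created from $\beta_n[k]$, we see that
\[
F(\beta_n)=F(\beta_n\cat\infty)\cup\bigcup_kJ(\beta_n[k]).
\]
The set $F(\beta_n\cat\infty)\setminus F(\beta_{n+1})$ is empty if $\beta_{n+1}=\beta_n\cat\infty$, and otherwise it is finite by Claim~\ref{claim:finite}(2).
\end{proof}

\begin{claim}\label{claim:paths}
Every path through $T$ other than $X$ is of the form $Y_{n,r}$.
\end{claim}

\begin{proof}
Let $Y\in[T]$ with $Y\neq X$. We have $T=F(\beta_0)$, and for large $n$, no initial segment of $Y$ is in $F(\beta_n)$. So for some $n$, infinitely many initial segments of $Y$ lie in $F(\beta_n)\setminus F(\beta_{n+1})$. By Claim~\ref{claim:layers}, $Y$ extends $\beta_n[k]$ for infinitely many $k$. The corresponding strings $\rho_k$ are pairwise comparable, so their union is a path $r$ through $R$, and $Y=Y_{n,r}$.
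\end{proof}

\begin{claim}\label{claim:imitate}
If $X\in\sU_e$, then $Y_{e+1,r}\in\sU_e$ for every $r\in[R]$.
\end{claim}

\begin{proof}
The set $F(\beta_{e+1})$ contains $\beta_n[0]$ for all $n>e$. By Claim~\ref{claim:families}(3), it contains all sufficiently long initial segments of $X$, and so it meets $W_e$. If $\beta_{e+1}$ were $\beta_e\cat\sigma$ for a node $\sigma$, then $\beta_e$ would eventually pass $\sigma$, which is impossible. Hence $\beta_{e+1}=\beta_e\cat\infty$.

It follows that $\beta_e$ passes every node $\beta_{e+1}[k]$. By Claim~\ref{claim:tips}, some element of $W_e$ extends $\beta_{e+1}[k]$ and is an initial segment of the final value of $\tip(\beta_{e+1}[k])$. When $\rho_k\subset r$, this element is an initial segment of $Y_{e+1,r}$. Thus $Y_{e+1,r}$ has infinitely many initial segments in $W_e$.
\end{proof}

\begin{claim}\label{claim:sigma2}
Uniformly in $R$, we can find a $\Sigma^0_2(A)$ set $S_0\equiv_T X$.
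\end{claim}

\begin{proof}
Order $\omega$ by $0\prec2\prec4\prec\dots\prec1\prec3\prec\cdots$. Say that one finite or infinite sequence is \emph{left of} another if they differ somewhere and, at the first difference, its entry is $\prec$-smaller. Let $S_0$ be the set of strings $\tau\in\omega^{<\omega}$ such that only finitely many nodes of $T$ extend $\tau$ or are left of $\tau$. This set is uniformly $\Sigma^0_2(A)$.

For each $n$, only finitely many nodes are left of $X\uhr n$. Indeed, the nodes of $F(\beta_n)$ extend $X\uhr n$, and by Claim~\ref{claim:layers} and ($**$), $X$ is left of all but finitely many of the other nodes. Hence every string left of $X$ is in $S_0$. No other string is in $S_0$, as the long initial segments of $X$ show. So $S_0$ is the set of strings left of $X$, and $S_0\leq_T X$.

Conversely, suppose that we know $\tau=X\uhr n$. No node has an entry equal to $1$, so $X(n)$ is odd if and only if $\tau\cat\seq{1}\in S_0$. Then $X(n)$ is the least $m$ of the correct parity with $\tau\cat\seq{m}\notin S_0$. Thus $X\leq_T S_0$.
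\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S=S_0\oplus A$ and $Z=X\oplus A$. Since $A$ is a $\Pi^0_2$ singleton and $T\leq_T A$, the class $\{Y\oplus A:Y\in[T]\}$ is $\Pi^0_2$. It witnesses (1) by Claim~\ref{claim:paths}.

For (2), let $\sU$ be a $\Pi^0_2$ class containing $Z$, and choose $e$ with $\sU_e=\{Y:Y\oplus A\in\sU\}$. By Claim~\ref{claim:imitate}, $Y_{e+1,r}\oplus A\in\sU$. This function is different from $Z$ and is Turing equivalent to $r\oplus A$.
\end{proof}

\section{Separation and completeness}\label{sec:applications}

We apply Theorem~\ref{thm:main} twice. If every path through $R$ computes $Z$, then the degree of $Z$ is treeable. If $R$ has a path $r$ with $Z\not\leq_T r\oplus A$, then this degree cannot be least in any categoricity spectrum.

\subsection{Treeable degrees without singletons}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $A$ be $\emptyset$ or $\emptyset''$. By Lemma~\ref{lem:basic}, there is a computable tree $R$ with a unique path $r$, and with $r\equiv_T A''$. Let $Z$ be given by Theorem~\ref{thm:main}. Then $Z\leq_T A''\leq_T r$, so every member of the class in part (1) of that theorem computes $Z$. Hence the degree of $Z$ is treeable. By part (2), $Z$ is not a $\Pi^0_2$ singleton, so by Lemma~\ref{lem:basic}(3), its degree is not a singleton degree.

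For $A=\emptyset$, this is a $\Sigma^0_2$ degree. For $A=\emptyset''$, it is a strong degree of categoricity by Theorem~\ref{thm:cr}. The assertion about automorphisms follows from Proposition~\ref{prop:rigid}.
\end{proof}

In particular, the jump cannot be omitted from Corollary~\ref{cor:rigidjump}, even above $\bz''$.

\subsection{The complexity of being a degree of categoricity}

We now need trees that have a weak path whenever they have any path. Calvert, Franklin, and Turetsky showed that the descending sequences through a single computable linear order can code no more than $\emptyset'$ \cite[Section 4]{cft}. We use the relativization of their result and include its short proof.

\begin{lem}[\cite{cft}]\label{lem:descending}
If $\sL$ is a computable ill-founded linear order and $Z\not\leq_T A'$, then there is a descending sequence $r$ through $\sL$ with $Z\not\leq_T r\oplus A$.
\end{lem}

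\begin{proof}
Suppose not. Let $I$ be the ill-founded part of $\sL$; it is a nonempty final segment with no least element. We force with finite descending sequences from $I$. Since a generic sequence computes $Z$ together with $A$, there are a condition $\sigma$ and a functional $\Phi$ with the following property. For each $k$, some condition $\tau\supseteq\sigma$ makes $\Phi^{\tau\oplus A}(k)$ converge, and every such condition gives the value $Z(k)$.

For $a\in\sL$, let $D_a$ be the set of finite descending sequences extending $\sigma$ in which every entry after $\sigma$ is $\geq_\sL a$. Call $a$ \emph{safe} if there is no $k$ for which two sequences $\tau\in D_a$ give different values of $\Phi^{\tau\oplus A}(k)$. Safety is a $\Pi^0_1(A)$ property, and every $a\in I$ is safe.

If some $a\notin I$ is safe, then $D_a$ contains all conditions extending $\sigma$, and $A$ computes $Z(k)$ by searching $D_a$ for a convergent computation. Otherwise, $I$ is the set of safe elements. In that case $A'$ computes a descending sequence through $\sL$, and so it computes $Z$. Both cases contradict $Z\not\leq_T A'$.
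\end{proof}

The next theorem gives all of our hardness results at once. Here $\sO$ is Kleene's complete $\Pi^1_1$ set.

\begin{thm}\label{thm:dichotomy}
Let $A\subseteq\omega$ be a $\Pi^0_2$ singleton. There is a uniformly $\Sigma^0_2(A)$ sequence of sets $S_n\geq_T A$ with the following properties.
\begin{enumerate}
\item If $n\in\sO$, then $S_n$ is a $\Pi^0_2$ singleton.
\item If $n\notin\sO$, then there is a $B\not\geq_T S_n$ that computes a member of every $\Pi^0_2$ class of which $S_n$ computes a member. In particular, the degree of $S_n$ is neither treeable nor a degree of categoricity.
\end{enumerate}
\end{thm}

\begin{proof}
Fix uniformly computable linear orders $\sL_n$ such that $\sL_n$ is well founded if and only if $n\in\sO$. Apply Theorem~\ref{thm:main} to the tree $R_n$ of finite descending sequences in $\sL_n$, obtaining $S_n$ and $Z_n$. If $n\in\sO$, then $R_n$ has no path, so the class in Theorem~\ref{thm:main}(1) is $\{Z_n\}$. Thus $Z_n$ is a $\Pi^0_2$ singleton, and so is $S_n$.

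Suppose that $n\notin\sO$. By Theorem~\ref{thm:main}(2), $Z_n$ is not a $\Pi^0_2$ singleton, so $Z_n\not\leq_T A'$ by Lemma~\ref{lem:basic}(5). By Lemma~\ref{lem:descending}, there is an $r\in[R_n]$ such that $B=r\oplus A$ does not compute $Z_n$. Now let $\sV$ be a $\Pi^0_2$ class, and suppose that $\Phi^{Z_n}\in\sV$. The $\Pi^0_2$ class $\{Y:\Phi^Y\in\sV\}$ contains $Z_n$, so it has a member $Y\equiv_T B$. Then $\Phi^Y$ is a $B$-computable member of $\sV$.

It follows that every categoricity spectrum containing the degree of $S_n$ also contains the degree of $B$. Likewise, $B$ computes a path through every computable tree that has an $S_n$-computable path. Since $B\not\geq_T S_n$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For treeable degrees and singleton degrees, $\Pi^1_1$-hardness is Theorem~\ref{thm:dichotomy} with $A=\emptyset$. For the other three classes, take $A=\emptyset''$. The sets $S_n$ are then uniformly $\Sigma^0_4$. If $n\in\sO$, then by Theorem~\ref{thm:cr}, the degree of $S_n$ belongs to all three classes. If $n\notin\sO$, then it belongs to none of them.

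It remains to check the upper bounds. The degree of $S$ is a degree of categoricity if and only if there is an index for a computable structure $\sM$ such that
\begin{itemize}
\item every computable structure isomorphic to $\sM$ is $S$-computably isomorphic to $\sM$, and
\item for every $Y$, if every computable structure that is $S$-computably isomorphic to $\sM$ is $Y$-computably isomorphic to $\sM$, then $S\leq_T Y$.
\end{itemize}
Both conditions are $\Pi^1_1$. So is rigidity, and so is the existence of two computable structures that are $S$-computably isomorphic to $\sM$ and between which every isomorphism computes $S$. Finally, being treeable and being a singleton each say that $S$ lies in some $\Pi^0_2$ class all of whose members stand in a given arithmetical relation to $S$. This too is $\Pi^1_1$.
\end{proof}

Completeness also shows that arithmetical degrees can require rigid structures of arbitrarily high computable Scott rank. The choice among the usual definitions of Scott rank does not matter here.

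\begin{cor}
For every $\alpha<\omega_1^{ck}$, there is a $\Sigma^0_4$ degree that is the degree of categoricity of a rigid structure, but not of any rigid structure of Scott rank at most $\alpha$.
\end{cor}

\begin{proof}
Fix a computable ordinal $\gamma$ so large that, in a structure of Scott rank at most $\alpha$, any two $\gamma$-back-and-forth equivalent elements are automorphic. Let $K$ be the set of indices of computable structures in which no two distinct elements are $\gamma$-back-and-forth equivalent. Then $K$ is hyperarithmetic \cite{ak}. All the structures it indexes are rigid, and they include every rigid computable structure of Scott rank at most $\alpha$.

Take the sets $S_n$ from Theorem~\ref{thm:dichotomy} with $A=\emptyset''$. Let $N$ be the set of $n$ such that $S_n$ is Turing equivalent to a finite join of isomorphisms from a structure in $K$ to computable structures. This set is arithmetical in $K$. Such a join is a $\Pi^0_2$ singleton, so $N\subseteq\sO$. As $\sO$ is not hyperarithmetic, there is an $n\in\sO\setminus N$. By Theorem~\ref{thm:cr} and Proposition~\ref{prop:rigid}, the degree of $S_n$ is as required.
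\end{proof}

\section{Summary and open questions}\label{sec:summary}

Above $\bz''$, we now have the strict inclusions
\begin{align*}
\{\text{degrees of $\Pi^0_2$ singletons}\}&\subsetneq\{\text{strong degrees of categoricity}\}\\
&\subsetneq\{\text{degrees of $\Pi^0_3$ singletons}\}.
\end{align*}
The second is strict by Theorem~\ref{thm:dichotomy}, because $S\oplus A$ is a $\Pi^0_3$ singleton whenever $A$ is a $\Pi^0_2$ singleton and $S$ is $\Sigma^0_2(A)$. The three classes have the same image under the jump.

Our results have two limitations. For degrees of categoricity that are not strong, we have Theorems~\ref{thm:C} and~\ref{thm:local}, but we have not proved Theorem~\ref{thm:A}.

\begin{Q}
Does every degree of categoricity contain a $\Pi^0_3$ singleton, or at least an arithmetical singleton?
\end{Q}

Also, the bounds $\bz'''$ in Theorem~\ref{thm:A} and $\Sigma^0_4$ in Theorem~\ref{thm:C} come only from the hypothesis $\bd\geq\bz''$ in Theorem~\ref{thm:cr}. If every singleton degree is a strong degree of categoricity, then Proposition~\ref{prop:jumps} and Theorem~\ref{thm:dichotomy} with $A=\emptyset$ lower them to $\bz'$ and $\Sigma^0_2$, except for the assertion about rigid structures.

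Finally, by Claim~\ref{claim:paths}, the degrees in Theorem~\ref{thm:B} are least in countable $\Pi^0_2$ classes.

\begin{Q}
Is every treeable degree the least degree of a path through a computable tree with only countably many paths?
\end{Q}

\begin{thebibliography}{99}

\bibitem{ac} B.~Anderson and B.~F. Csima, Degrees that are not degrees of categoricity, \emph{Notre Dame J. Form. Log.} 57 (2016), no.~3.

\bibitem{ak} C.~J. Ash and J.~F. Knight, \emph{Computable Structures and the Hyperarithmetical Hierarchy}, Elsevier, 2000.

\bibitem{by} N.~Bazhenov and M.~Yamaleev, Degrees of categoricity of rigid structures, in \emph{Unveiling Dynamics and Complexity (CiE 2017)}, Springer, 2017.

\bibitem{cft} W.~Calvert, J.~N.~Y. Franklin, and D.~Turetsky, Structural highness notions, \emph{J. Symb. Log.} 88 (2023).

\bibitem{cfs} B.~F. Csima, J.~N.~Y. Franklin, and R.~A. Shore, Degrees of categoricity and the hyperarithmetic hierarchy, \emph{Notre Dame J. Form. Log.} 54 (2013), 215--231.

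\bibitem{cn} B.~F. Csima and K.~M. Ng, Every $\Delta^0_2$ degree is a strong degree of categoricity, \emph{J. Math. Log.} 22 (2022), no.~3.

\bibitem{cr} B.~F. Csima and D.~Rossegger, Degrees of categoricity and treeable degrees, \emph{J. Math. Log.} 24 (2024); arXiv:2209.04524.

\bibitem{nonstrong} \emph{Degrees of categoricity that are not strong, and decidable and bi-embeddable categoricity spectra}, preprint, 2026, arXiv:2612.32139.

\bibitem{dkllmt} R.~G. Downey, A.~M. Kach, S.~Lempp, A.~E.~M. Lewis-Pye, A.~Montalb\'an, and D.~Turetsky, The complexity of computable categoricity, \emph{Adv. Math.} 268 (2015), 423--466.

\bibitem{fkm} E.~B. Fokina, I.~Kalimullin, and R.~Miller, Degrees of categoricity of computable structures, \emph{Arch. Math. Logic} 49 (2010), 51--67.

\bibitem{frt} J.~N.~Y. Franklin, D.~Rossegger, and D.~Turetsky, Structural vs.\ computational complexity, preprint, 2026, arXiv:2606.15196.

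\bibitem{fs} J.~N.~Y. Franklin and R.~Solomon, Degrees that are low for isomorphism, \emph{Computability} 3 (2014), 73--89.

\bibitem{hg} L.~A. Harrington and P.~M. Gerdes, The tree pulldown method: McLaughlin's conjecture and beyond, preprint, 2025, arXiv:2504.14323.

\bibitem{jm} C.~G. Jockusch, Jr. and T.~G. McLaughlin, Countable retracing functions and $\Pi^0_2$ predicates, \emph{Pacific J. Math.} 30 (1969), 67--93.

\bibitem{simpson} S.~G. Simpson, Harrington's results on arithmetical singletons, preprint, 2013, arXiv:1303.0862.

\bibitem{spector} C.~Spector, On degrees of recursive unsolvability, \emph{Ann. of Math.} 64 (1956), 581--592.

\bibitem{turetsky} D.~Turetsky, Coding in the automorphism group of a computably categorical structure, \emph{J. Math. Log.} 20 (2020), no.~3.

\end{thebibliography}

\end{document}
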